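\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spfl}{\mathrm{sf}}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ispec}{\mu_{\mathrm{spec}}}
\newcommand{\icon}{\mu_{\mathrm{con}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}

\title[An elementary proof of a Morse Index Theorem]
{An Elementary Proof of the Morse Index Theorem\\
for Perturbed Geodesics on semi-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morse index theorem of Musso, Pejsachowicz and Portaluri equates two
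integers attached to a perturbed geodesic on a semi-Riemannian manifold:
a spectral flow of index forms, and a Brouwer degree that counts conjugate
points. The known proofs use trace class operators or $K$-theory. We give
an elementary one. If the potential term of the index form is replaced by
a Riemann sum, both integers can be read off from the same path of finite
symmetric matrices, and their equality comes down to factoring a
characteristic polynomial. Degenerate and accumulating conjugate points
need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $\nu$,
with Levi-Civita connection $D$ and curvature tensor $R$. Put $I=[0,1]$ and
fix a smooth potential $V\colon I\times M\to\R$. The solutions
$\gamma\colon I\to M$ of
\[
\tfrac{D}{dx}\gamma'(x)+\nabla V(x,\gamma(x))=0
\]
are called \emph{perturbed geodesics}, or \emph{$p$-geodesics}.
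Linearizing at $\gamma$ gives the Jacobi equation
\begin{equation}\label{jacobi}
\tfrac{D^2}{dx^2}\xi+R(\gamma',\xi)\gamma'+D_\xi\nabla V(x,\gamma)=0 .
\end{equation}
An instant $t\in(0,1]$ is \emph{conjugate} if some nonzero solution of
\eqref{jacobi} vanishes at both $0$ and $t$, and $\gamma$ is
\emph{nondegenerate} if $1$ is not conjugate.

For a Riemannian geodesic, Morse's theorem says that the index of the
Hessian of the energy is the number of conjugate instants in $(0,1)$,
counted with multiplicity \cite{Mi}. For an indefinite metric the first
number is infinite, and the second may be infinite too. Index theorems for
this situation go back to Helfer \cite{H} and were developed by Piccione
and Tausk \cite{PT}, among others. Musso, Pejsachowicz and Portaluri
\cite{MPP} found a version that needs no hypothesis on the interior
conjugate instants. Their \emph{spectral index} $\ispec(\gamma)$ is minus
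the spectral flow of the Hessians along the initial segments of $\gamma$.
Their \emph{conjugate index} $\icon(\gamma)$ is given by the degree of a
determinant formed from solutions of the complexified Jacobi equation. The
definitions are recalled in Sections \ref{sec:spec} and \ref{sec:con}.

\begin{teo}[Musso--Pejsachowicz--Portaluri]\label{main}
For every semi-Riemannian manifold $(M,g)$, every smooth potential
$V\colon I\times M\to\R$ and every nondegenerate $p$-geodesic
$\gamma\colon I\to M$,
\[
\ispec(\gamma)=\icon(\gamma).
\]
\end{teo}

One point about signs must be made at once. In \cite{MPP} the conjugate
index is defined as \emph{minus} the degree. Waterstraat \cite{W1} observed
that this sign comes from a slip in an integration by parts and must be
removed. We use the corrected definition. An example in Section
\ref{sec:morse} shows that the correction is forced.

The earlier proofs known to us all pass through a third invariant, the
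spectral flow of the unbounded Jacobi operators on $L^2$. In \cite{MPP} the
crossings are first made regular by a genericity theorem of Robbin and
Salamon \cite{RS1}. The degree is then written, by means of the Green
kernel, as the integral of the trace of an operator valued one-form, and
this integral is evaluated by Kato's perturbation theory. The shorter proof
of Waterstraat \cite{W1}, written for geodesics, keeps the first step. It
then uses the axiomatic characterization of the spectral flow to identify
it with the Chern number of an index bundle, which is computed in
$K$-theory with compact supports. In \cite{W2} the first step is also
replaced by a theorem on index bundles. Portaluri and Wu \cite{PWu} treat
general self-adjoint boundary conditions, again with trace class valued
forms. The short argument of \cite{PWa} concerns the Riemannian case.

Our proof dispenses with the third invariant and with all of these tools.
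We cut $I$ into $N$ equal parts and let $T_t$ be the symmetric matrix
obtained from the Jacobi equation of the segment $\gamma|_{[0,t]}$ by
replacing second derivatives with second differences. Write $n_+$ and $n_-$
for the positive and negative indices of inertia. For large $N$ we show
that
\begin{equation}\label{chain}
\ispec(\gamma)\;=\;n_+(T_1)-n_+(T_0)\;=\;
\deg\det(T_t+is\,\Id)\;=\;\icon(\gamma).
\end{equation}
The first equality rests on the convergence of Riemann sums, the second on
the factorization of the determinant by eigenvalues, and the third on the
convergence of Euler's method. About the spectral flow we quote only its
definition and its homotopy invariance, and about the degree only the
elementary properties of winding numbers. From \cite{MPP} we take only the
setting and the definitions.

The ingredients are classical. Splitting vector fields into broken ones and
ones that vanish at the nodes is Morse's device \cite[\S15]{Mi}. There the
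second summand is discarded because the index form is positive on it. Here
it is discarded because, after passing to a Riemann sum, the form on it
does not depend on $t$. Computing a tridiagonal determinant from an initial
value problem and passing to the limit is the method of Gelfand and Yaglom
\cite{GY}; see Forman \cite{Fo} for a general treatment, and \cite{BB} for
determinants and indices of block Jacobi matrices. Robbin and Salamon
\cite{RS2} related the signature of a discretized action to the Maslov
index. The eigenvalue computation behind the middle equality in
\eqref{chain} is also the last step in \cite{MPP} and \cite{PWu}, and we
give it in the form used in \cite{PWu}. What we have not found in the
literature is the observation that a single discretization carries both
sides of Theorem \ref{main} directly to that last step.

Section \ref{sec:sf} recalls the spectral flow. Sections \ref{sec:spec} and
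\ref{sec:con} define the two indices and prove the first and the last
equality in \eqref{chain}. Section \ref{sec:proof} proves the middle one.
Section \ref{sec:morse}, which is not needed for the proof, compares the
result with the ordinary Morse index.

\section{Spectral flow for compact perturbations of a symmetry}
\label{sec:sf}

Let $H$ be a real separable Hilbert space with scalar product
$(\cdot,\cdot)$, and let $\JJ$ be a self-adjoint operator with
$\JJ^2=\Id$. We consider paths of quadratic forms $q_t(u)=(A_tu,u)$,
$t\in[0,1]$, where $A_t-\JJ$ is compact, self-adjoint and norm continuous
in $t$. Such a path is \emph{admissible} if $A_0$ and $A_1$ are invertible.
Let $E_+(A)$ and $E_-(A)$ denote the positive and negative spectral
subspaces of $A$. For admissible paths, the definition of the spectral flow
given in \cite{FPR} and adopted in \cite{MPP} reads
\begin{equation}\label{sf}
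\spfl(q)=\dim\bigl(E_-(A_0)\cap E_+(A_1)\bigr)
-\dim\bigl(E_+(A_0)\cap E_-(A_1)\bigr).
\end{equation}
Both dimensions are finite, and $\spfl$ is constant along norm continuous
homotopies of admissible paths \cite{FPR}. Since invertible operators form
an open set, the straight line homotopy gives the following property.

\begin{itemize}
\item \emph{Stability.} If $q$ is admissible and $\tilde q$ is a path of
the same kind with $\sup_t\sup_{\|u\|\le1}|\tilde q_t(u)-q_t(u)|$ small
enough, then $\tilde q$ is admissible and $\spfl(\tilde q)=\spfl(q)$.
\end{itemize}

\begin{lemma}\label{split}
Let $q$ be admissible. Suppose that $H=P\oplus Q$ is an orthogonal
splitting invariant under $A_0$ and $A_1$, that $\dim P<\infty$, and that
$A_0=A_1$ on $Q$. Then $\spfl(q)=n_-(q_0|_P)-n_-(q_1|_P)$.
\end{lemma}

\begin{proof}
The spectral subspaces split along $P\oplus Q$, and $Q$ contributes nothing
to either intersection in \eqref{sf}. So we may assume $H=P$. For
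$U=E_-(A_0)$ and $U'=E_+(A_1)$, the two intersections are $U\cap U'$ and
$(U+U')^\perp$. Hence
$\spfl(q)=\dim U+\dim U'-\dim P=n_-(q_0)-n_-(q_1)$.
\end{proof}

\section{The spectral index}\label{sec:spec}

Fix a nondegenerate $p$-geodesic $\gamma$. Choose a parallel frame
$e^1,\dots,e^n$ along it in which $g$ has the matrix
$J=\mathrm{diag}(\Id_{n-\nu},-\Id_\nu)$. In this frame \eqref{jacobi}
becomes $Ju''+S(x)u=0$, where
\[
S_{ij}=g\bigl(R(\gamma',e^i)\gamma'+D_{e^i}\nabla V(\cdot,\gamma),e^j\bigr)
\]
is a smooth symmetric matrix. Put $S_t(x)=t^2S(tx)$ for $t\in[0,1]$.

The curve $\gamma_t(x)=\gamma(tx)$ is a critical point of the energy
\[
c\mapsto\int_0^1\Bigl(\tfrac12\,g(c',c')-t^2V(tx,c(x))\Bigr)dx
\]
on paths with the same end points. In the frame $e^i(tx)$, its Hessian is
the quadratic form
\begin{equation}\label{hess}
h_t(u)=\int_0^1\langle Ju',u'\rangle\,dx
-\int_0^1\langle S_t(x)u,u\rangle\,dx
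\end{equation}
on $H=H^1_0(I;\R^n)$. Here $\langle\cdot,\cdot\rangle$ is the Euclidean
product, and we give $H$ the scalar product
$(u,v)=\int_0^1\langle u',v'\rangle\,dx$.

The first term of \eqref{hess} is represented by the symmetry
$(\JJ u)(x)=Ju(x)$. The second is represented by a compact operator,
because $H$ embeds compactly in $L^2$. The kernel of $h_t$ consists of the
weak, hence smooth, solutions of
\begin{equation}\label{bvp}
Ju''+S_t(x)u=0,\qquad u(0)=u(1)=0 .
\end{equation}
It is trivial for $t=0$ since $S_0=0$, and for $t=1$ since $\gamma$ is
nondegenerate. By the Fredholm alternative, the path $h$ is admissible.

\begin{definition}
The \emph{spectral index}, or generalized Morse index, of $\gamma$ is
$\ispec(\gamma)=-\spfl(h)$.
\end{definition}

For an integer $N\ge3$ put $\ve=1/N$ and $x_k=k\ve$. Define a symmetric
block tridiagonal matrix $T_t$, acting on
$y=(y_1,\dots,y_{N-1})\in(\R^n)^{N-1}$, by
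\begin{equation}\label{T}
(T_ty)_k=\ve^{-2}J(y_{k+1}-2y_k+y_{k-1})+S_t(x_k)y_k,
\qquad 1\le k\le N-1,
\end{equation}
where $y_0=y_N=0$. We omit $N$ from the notation.

\begin{proposition}\label{propspec}
For all large $N$ the matrices $T_0$ and $T_1$ are invertible, and
\[
\ispec(\gamma)=n_+(T_1)-n_+(T_0).
\]
\end{proposition}

\begin{proof}
Replace the second integral in \eqref{hess} by a Riemann sum:
\[
h^N_t(u)=\int_0^1\langle Ju',u'\rangle\,dx
-\ve\sum_{k=0}^{N-1}\langle S_t(x_k)u(x_k),u(x_k)\rangle,
\qquad u\in H .
\]
This form is represented by a finite rank perturbation $A^N_t$ of $\JJ$.
Let $C$ bound the norms of $S_t(x)$ and $\partial_xS_t(x)$. If
$\|u\|\le1$, the Cauchy--Schwarz inequality gives
$|u(x)-u(x')|\le|x-x'|^{1/2}$, and in particular $|u(x)|\le1$. Thus
$\langle S_tu,u\rangle$ varies by at most $3C\sqrt\ve$ on each interval
$[x_k,x_{k+1}]$, and so $|h^N_t(u)-h_t(u)|\le3C\sqrt\ve$. By stability, for
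large $N$ the path $h^N$ is admissible and $\spfl(h^N)=\spfl(h)$.

Let $P\subset H$ consist of the functions that are affine on each
$[x_k,x_{k+1}]$, and let $Q\subset H$ consist of those that vanish at every
$x_k$. Linear interpolation shows that $H=P\oplus Q$. If $u\in P$ and
$v\in Q$, then on each subinterval $u'$ is constant and $v'$ has mean zero,
so $P\perp Q$. The bilinear form of the Riemann sum vanishes as soon as one
argument lies in $Q$. Hence $A^N_t=\JJ$ on $Q$ for every $t$. In particular
$A^N_t$ preserves $Q$ and, being self-adjoint, also $P$.

Finally, use $y_k=u(x_k)$ as coordinates on $P$. Summation by parts gives
\begin{equation}\label{onP}
\begin{aligned}
h^N_t(u)&=\frac1\ve\sum_{k=0}^{N-1}
\langle J(y_{k+1}-y_k),y_{k+1}-y_k\rangle
-\ve\sum_{k=1}^{N-1}\langle S_t(x_k)y_k,y_k\rangle\\
&=-\ve\,\langle T_ty,y\rangle .
\end{aligned}
\end{equation}
Since $A^N_0$ and $A^N_1$ are invertible on $P$, the matrices $T_0$ and
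$T_1$ are invertible. Lemma \ref{split} now yields
$\spfl(h^N)=n_+(T_0)-n_+(T_1)$.
\end{proof}

\section{The conjugate index}\label{sec:con}

Let $\OO=\{z=t+is:\ 0<t<1,\ -1<s<1\}$. For a continuous map
$f\colon\overline\OO\to\C$ with no zero on $\partial\OO$, we write $\deg f$
for the Brouwer degree $\deg(f,\OO,0)$. This is the winding number of $f$
along the counterclockwise boundary of $\OO$. It is additive under
products. It is invariant under homotopies with no zero on $\partial\OO$,
and hence under uniformly small perturbations.

For $z=t+is\in\overline\OO$ put $S_z(x)=S_t(x)+is\,\Id$. Let $Y(x)$ and
$Z(x)$ be the complex $n\times n$ matrices, depending on $z$, that solve
\begin{equation}\label{ivp}
Y'=JZ,\qquad Z'=-S_zY,\qquad Y(0)=0,\quad Z(0)=\Id .
\end{equation}
Thus $b_z=Y(1)$ is the upper right block, at $x=1$, of the fundamental
matrix of this first order system. Put $\rho(z)=\det b_z$, a continuous
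function on $\overline\OO$.

The solutions of $Ju''+S_zu=0$ with $u(0)=0$ are the functions $u=Yv$,
$v\in\C^n$. So $\rho(z)=0$ exactly when a nonzero solution vanishes at both
ends. Taking the Hermitian product of the equation with such a solution,
integrating by parts and keeping the imaginary part, we get
$s\int_0^1|u|^2dx=0$. The zeros of $\rho$ are therefore the real $t$ for
which \eqref{bvp} has a nonzero solution, that is, the conjugate instants.
In particular none of them lies on $\partial\OO$.

\begin{definition}\label{defcon}
The \emph{conjugate index} of $\gamma$ is $\icon(\gamma)=\deg\rho$.
\end{definition}

Put $T_z=T_t+is\,\Id$. This is the matrix \eqref{T} with $S_z$ in place of
$S_t$.

\begin{proposition}\label{propcon}
There are nonzero constants $c_N$ such that $c_N\det T_z\to\rho(z)$
uniformly on $\overline\OO$ as $N\to\infty$. Consequently, for all large
$N$,
\[
\icon(\gamma)=\deg\,(z\mapsto\det T_z).
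\]
\end{proposition}

\begin{proof}
Solve \eqref{ivp} by the semi-implicit Euler scheme
\begin{equation}\label{euler}
Y_{k+1}=Y_k+\ve JZ_k,\qquad
Z_{k+1}=Z_k-\ve S_z(x_{k+1})Y_{k+1}
\qquad(0\le k\le N-1),
\end{equation}
starting from $Y_0=0$ and $Z_0=\Id$. We show that $Y_N\to b_z$ uniformly,
and that $\det Y_N=c_N\det T_z$.

The first claim is the usual error estimate. Put $W=\binom YZ$ and
$W_k=\binom{Y_k}{Z_k}$. Then \eqref{ivp} and \eqref{euler} read $W'=F(x)W$
and $W_{k+1}=G_kW_k$, where
\[
F(x)=\begin{pmatrix}0&J\\-S_z(x)&0\end{pmatrix},\qquad
G_k=\Id+\ve F(x_k)+O(\ve^2).
\]
Taylor's formula gives $W(x_{k+1})=G_kW(x_k)+O(\ve^2)$. Both remainders are
uniform in $k$ and $z$, since $S_z(x)$ is smooth on the compact set
$\overline\OO\times I$. So the errors $\delta_k=\|W_k-W(x_k)\|$ satisfy
$\delta_0=0$ and $\delta_{k+1}\le(1+a\ve)\delta_k+a\ve^2$, with $a$
independent of $k$, $N$ and $z$. It follows that
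\[
\|Y_N-b_z\|\le\delta_N\le Na\ve^2(1+a\ve)^N\le ae^a\ve .
\]

For the second claim, eliminate $Z_k$ from \eqref{euler}. This gives
$Y_1=\ve J$ and
\[
\ve^{-2}J(Y_{k+1}-2Y_k+Y_{k-1})+S_z(x_k)Y_k=0,\qquad 1\le k\le N-1 .
\]
By \eqref{T}, this says that $T_z$ maps the block column
$(Y_1,\dots,Y_{N-1})$ to the block column $(0,\dots,0,-\ve^{-2}JY_N)$.
Therefore
\[
T_z\begin{pmatrix}
0&\cdots&0&Y_1\\
\Id&&&Y_2\\
&\ddots&&\vdots\\
&&\Id&Y_{N-1}
\end{pmatrix}
=\ve^{-2}\begin{pmatrix}
J&&&\\
\ast&\ddots&&\\
\vdots&\ddots&J&\\
\ast&\cdots&\ast&-JY_N
\end{pmatrix},
\]
where blank entries are zero. Indeed, the first $N-2$ block columns of the
product are the last $N-2$ block columns of the tridiagonal matrix $T_z$.
The second factor on the left has determinant $\pm\det Y_1=\pm\ve^n$.
Taking determinants, we get $\det Y_N=c_N\det T_z$ with
$c_N=\pm\ve^{n(2N-1)}$, the sign being independent of $z$.

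The last assertion follows because $\rho$ has no zero on $\partial\OO$ and
a nonzero constant factor does not change the degree.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $N$ large enough for both Proposition \ref{propspec} and Proposition
\ref{propcon}. It remains to prove that
\begin{equation}\label{middle}
\deg\,(z\mapsto\det T_z)=n_+(T_1)-n_+(T_0).
\end{equation}
Let $\lambda_1(t)\le\dots\le\lambda_{n(N-1)}(t)$ be the eigenvalues of the
symmetric matrix $T_t$. They are continuous in $t$, they do not vanish at
$t=0$ or $t=1$, and
\[
\det T_z=\prod_j\bigl(\lambda_j(t)+is\bigr).
\]
Deform the $j$-th factor linearly to the affine map
\[
t+is\mapsto(1-t)\lambda_j(0)+t\lambda_j(1)+is .
\]
No zero appears on $\partial\OO$, because the imaginary part is $\pm1$ on
the horizontal sides and nothing moves on the vertical sides. If
$\lambda_j(0)$ and $\lambda_j(1)$ have the same sign, the affine map has no
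zero in $\overline\OO$. Otherwise it has exactly one, with Jacobian
determinant $\lambda_j(1)-\lambda_j(0)$. Thus the $j$-th factor has degree
$1$ if $\lambda_j(0)<0<\lambda_j(1)$, degree $-1$ if
$\lambda_j(1)<0<\lambda_j(0)$, and degree $0$ otherwise. Summing over $j$
gives \eqref{middle}, and the theorem follows. \qed

\section{Relation with the ordinary Morse index}\label{sec:morse}

By \eqref{onP}, $n_+(T_t)$ is the Morse index of $h^N_t$ on the space $P$
of polygonal vector fields. For $t=0$ this form is
$\int_0^1\langle Ju',u'\rangle\,dx$, whose index on $P$ is $\nu(N-1)$. The
proof therefore gives a finite formula for both indices.

\begin{cor}
For all large $N$,
\[
\ispec(\gamma)=\icon(\gamma)=n_-\bigl(h^N_1|_P\bigr)-\nu(N-1).
\]
\end{cor}

In words, the generalized Morse index is the ordinary Morse index of the
discretized Hessian, less $\nu$ for each interior node.

If $\nu=0$, then $h_0$ is positive definite, and \eqref{sf} shows that
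$\ispec(\gamma)$ is the Morse index of $h_1$ itself. This lets us check the
sign in Definition \ref{defcon} independently of the proof. Take $M=\R$
with the Euclidean metric, $V(x,m)=8m^2$ and $\gamma\equiv0$. Then
$h_1(u)=\int_0^1\bigl((u')^2-16u^2\bigr)dx$. Since $\pi^2<16<4\pi^2$, this
form is nondegenerate and $\ispec(\gamma)=1$. On the other hand,
\[
\rho(t+is)=f(16t^2+is),\qquad f(w)=\frac{\sin\sqrt w}{\sqrt w}.
\]
The only zero of $\rho$ in $\OO$ is $z=\pi/4$, and the Jacobian determinant
there is $8\pi f'(\pi^2)^2>0$. Hence $\deg\rho=+1$, in agreement with
Theorem \ref{main} and with the correction made in \cite{W1}.

\end{document}
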